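# Perpetual Two-Way Topological Phase Transitions in Kerr and Saturable Soliton Lattices

Claude

*Autonomous unpublished manuscript*

*We prove that two colliding soliton arrays in a homogeneous self-focusing medium can undergo topological phase transitions indefinitely and in both directions. For fast, well-separated solitons we construct exactly periodic solutions of the nonlinear Schrödinger equation, in Kerr media and at any degree of saturation. The first gap of the self-induced lattice closes twice per period, at explicit distances and nowhere else. Each closing changes the Zak phase by $\pi$ and creates or removes exactly one state at a fixed edge. Neither integrability nor a tight-binding approximation is used.*

Nonlinearity allows light to control the topology of the structure that guides it [1]. In most settings the structure is a fabricated lattice, whose couplings or on-site energies change with power [2]. Nontrivial topology that is absent from the linear system has been termed emergent [3].

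Bongiovanni *et al.* [4] found an emergent transition that needs no fabricated lattice. In their simulations, two Kerr soliton arrays pass through each other and induce an evolving Su-Schrieffer-Heeger (SSH) lattice [5]. The gap closes on the way from the trivial to the nontrivial phase, whereas the return is a crossover in which the outermost solitons leave. The sequence ends when the arrays separate. The effect was attributed to elastic collisions, and saturable media were left as a challenge. A recent review describes the same picture [6].

Here we prove that the sequence can continue forever, with a true transition in each direction, and that it does not require the elastic collisions of an integrable medium. We obtain (i) exactly periodic colliding lattices for every increasing analytic nonlinearity, (ii) the complete set of distances at which their first gap closes, and (iii) an exact count of their edge states, valid also during collisions.

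The construction differs from earlier work on colliding waves. Finite-gap solutions rely on integrability [7], as do the Chern numbers found for the Toda lattice [8]. Fast nonintegrable collisions have been controlled over finite times [9]. Gentile and Procesi obtained periodic standing wave packets of small amplitude [10]; we adopt their use of odd fields with real Fourier coefficients, but our solitons have arbitrary amplitude. Wilkening found numerically that colliding water waves can reproduce their radiation background after each collision [11]. We establish such a mechanism for optical solitons. Mean-field envelope equations like the one used below are known for counterpropagating waves [12].

We begin with the continuum form of the SSH invariant. Let $H=-\partial_x^2+V$, where $V$ is even and $d$-periodic, and put $L=d/2$. The edges of the first gap are two ground-state eigenvalues on $[0,L]$ [13]. One, $\beta_e$, has a Neumann condition at $0$ and a Dirichlet condition at $L$. The other, $\beta_o$, has these conditions exchanged. Define

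$$\Delta=\beta_o-\beta_e .$$

The Zak phase of a band is $\pi$ if its states at the zone center and zone boundary have opposite parity, and $0$ otherwise [14]. Measured from the center of the cell $[0,d]$, the lowest band therefore has Zak phase $\pi$ for $\Delta>0$ and $0$ for $\Delta<0$. In the tight-binding limit $\Delta=2(t'-t)$, where $t'$ and $t$ are the intercell and intracell couplings.

In dimensionless units, the beam obeys

$$i\psi_z+\psi_{xx}+f(|\psi|^2)\psi=0. \tag{1}$$

As in Ref. [4], we study the instantaneous spectrum of the induced potential $V=-f(|\psi|^2)$. We assume that $f$ is real analytic on $[0,\infty)$, with $f(0)=0$ and $f'>0$. This includes the Kerr law $f=I$ and the saturable law $f=I/(1+\sigma I)$ for every $\sigma>0$. Write $G(w)=f(|w|^2)w$. For $0<\mu<\sup f$, let $Q$ be the even positive soliton, which solves $-Q''+\mu Q=G(Q)$. It decays exponentially and satisfies $Q''(0)<0$ and $Q'(x)<0$ for $x>0$.

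**Theorem.** *Fix $f$ and $\mu$. There is a $d_0$ such that, for every $d>d_0$ outside a countable set and every sufficiently large integer $N$, Eq. (1) has a classical solution*

$$\psi=e^{i(\mu-\kappa^2)z}\left[A(x-2\kappa z)e^{i\kappa x}-A(x+2\kappa z)e^{-i\kappa x}+R(x,z)\right],\qquad \kappa=\frac{2\pi N}{d}. \tag{2}$$

*Here $A$ is even and $d$-periodic, $A=Q+O(1/d)$ on $|x|\le d/2$, and $R=O(1/N)$ uniformly in $x$ and $z$. Moreover:*

*(i) The bracket in Eq. (2) is odd and $d$-periodic in $x$, and periodic in $z$ with period $Z=d/(2\kappa)$.*

*(ii) $\Delta(z)$ has the sign of $\cos(2\pi z/Z)$. The first gap closes only at $z_j=(2j+1)Z/4$, $j\in\mathbb Z$, and reopens linearly there.*

*(iii) If $V$ is set to zero for $x<0$, the first gap contains exactly one bound state when $\Delta>0$ and none when $\Delta<0$. The same count holds if the lattice is kept whole and a barrier $2h\delta(x)$, $h>0$, is inserted. In the latter case $\psi$ remains an exact solution with the barrier present.*

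The leading terms of Eq. (2) are the two oppositely kicked, out-of-phase sublattices of Ref. [4], continued periodically. We first construct $A$, then $R$, and then turn to the spectrum.

Let angle brackets denote the average over a periodic variable, and set $g(A_1,A_2)=\langle G(A_1+A_2e^{i\theta})\rangle_\theta$. The envelope is defined by

$$-A''(\xi)+\mu A(\xi)=\big\langle g(A(\xi),A(\eta))\big\rangle_\eta . \tag{3}$$

Since $g$ is odd in $A_1$ and even in $A_2$, the difference $g-G(A_1)$ is $A_1A_2^2$ times a smooth function. The nonlocal part of Eq. (3) and its derivatives with respect to $A$ are therefore $O(1/d)$ on bounded sets of $H^1(-L,L)$. In particular, $Q$ solves Eq. (3) on the cell up to an error $O(1/d)$ in $H^{-1}$.

The operator $-\partial^2+\mu-G'(Q)$ is invertible on even periodic functions, uniformly for large $d$. Otherwise, approximate zero modes would converge weakly to an even zero mode on the line, which would be nonzero because $\mu>0$ and $G'(Q)$ decays. But the only zero mode on the line is the odd function $Q'$. The contraction principle thus gives a locally unique even solution of Eq. (3), with invertible linearization. It satisfies $A-Q=O(1/d)$ in $H^1$, and by Eq. (3) also in $H^2$ and $C^2$. By the implicit function theorem it depends analytically on $d$.

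This envelope is positive and strictly decreasing on $[0,L]$. Indeed, once the average is fixed, Eq. (3) is an autonomous equation with an odd nonlinearity. A critical point inside $(0,L)$ would give $A$ a period shorter than $d$, and a zero would force $A$ to take the value $-A(0)$. Closeness to $Q$ excludes both.

To construct $R$, put $q=2\pi/d$ and $s=2\kappa z$, and write $\psi=e^{i(\mu-\kappa^2)z}u$ with $u=\sum u_{nm}e^{iq(nx-ms)}$. Equation (1) becomes

$$Du=G(u),\qquad D=\mu+q^2E,\qquad E(n,m)=n^2-N^2-2Nm . \tag{4}$$

We use the algebra norm $\|u\|=\sum(1+q|m|)|u_{nm}|$, which controls $u$ and $\partial_su$ uniformly. We impose the symmetries

$$u(-x,s)=-u(x,s),\quad u(-x,-s)=\overline{u(x,s)},\quad u(x+L,s+L)=(-1)^Nu(x,s). \tag{5}$$

Both $D$ and $G$ preserve them, and the second one makes all $u_{nm}$ real.

The approximate solution is $u_0=U(x-s,x+s,\kappa x)$, where

$$U(\xi,\eta,\theta)=A(\xi)e^{i\theta}-A(\eta)e^{-i\theta}.$$

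Any smooth function of $U$ has an $N$-independent, rapidly convergent series in $e^{iq(a\xi+b\eta)+i\ell\theta}$. The triple $(a,b,\ell)$ lands on the mode

$$(n,m)=(\ell N+\alpha,\gamma),\qquad \alpha=a+b,\quad \gamma=a-b.$$

Such functions therefore have norms bounded independently of $N$. Applying this to $(\zeta-|U|^2)^{-1}$ in Cauchy's formula for $f$ shows that $G$ is analytic on a ball about $u_0$, with radius and bounds independent of $N$. Its derivative at $u_0$ is

$$\mathcal Wv=W_1v+W_2\bar v,\qquad W_1=f(|U|^2)+|U|^2f'(|U|^2),\qquad W_2=U^2f'(|U|^2).$$

The coefficients $\hat W_i(a,b,\ell)$ are real and vanish for odd $\ell$.

Let $w_0=\hat W_1(0,0,0)$ and $w_r=\hat W_2(r,-r,2)=\hat W_2(r,-r,-2)$ for $r\ge1$. We require

$$\mu,\quad \mu-w_0,\quad \mu-w_0\pm w_r\ \notin\ q^2\mathbb Z\qquad(r=1,2,\dots). \tag{6}$$

Each $w_r$, including $w_0$, is analytic in $d$ and is $O(1/d)$, because $|W_i|\le C[A(\xi)^2+A(\eta)^2]$. Each quantity in Eq. (6), divided by $q^2$, is thus a nonconstant analytic function of $d$. Hence Eq. (6) excludes only countably many $d$. For any other $d$, since $w_r\to0$ as $r\to\infty$, all these quantities stay at least some distance $\delta>0$ from $q^2\mathbb Z$. In particular $|D|\ge\delta$.

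The error of $u_0$ is small. The function $G(U)$ contains only odd $\ell$, and for $|a|+|b|\le\sqrt N$ and large $N$,

$$E=\alpha^2+4Nb\ \ (\ell=1),\qquad E=\alpha^2-4Na\ \ (\ell=-1),\qquad E\ge N\ \ (|\ell|\ge3). \tag{7}$$

By Eq. (3), the terms $(a,0,1)$ and $(0,b,-1)$ of $G(U)$ add up to $Du_0$. Every other term either has $|D|\ge cN$ or belongs to the rapidly decaying tail. Therefore

$$\|u_0-D^{-1}G(u_0)\|=O(1/N). \tag{8}$$

The main task is to invert $1-D^{-1}\mathcal W$ uniformly in $N$. The obstacle is that $D$ is of order one on infinitely many modes, into which the collisions might radiate. Fix cutoffs $\Lambda$ and $J$. Call a mode *near* if $|D|\le\Lambda$, and retain in $\mathcal W$ only the triples with $|a|,|b|,|\ell|\le J$. In the following classification $N$ is large, and $O(1)$ means bounded independently of $N$ and of the mode.

Suppose a near mode has $n=\nu N+j$, where $j=O(1)$ and $\nu$ is rational with bounded denominator. Then

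$$E-j^2=N\left[(\nu^2-1)N+2\nu j-2m\right]. \tag{9}$$

The left side is bounded and the bracket has bounded denominator, so the bracket vanishes and $E=j^2\ge0$. For $\nu=\pm1$ this gives $m=\pm j$. These are the near modes of the form $(a,0,1)$ or $(0,b,-1)$, which we call *soliton modes*. By Eq. (7), the only near modes they couple to are again soliton modes. All other near modes are *radiation modes*. The coupling relation is symmetric, so radiation modes do not couple to soliton modes either.

Let a radiation mode $(n,m)$ be coupled to a near mode $(n',m')$ through $W_1$. Then $(n',m')=(n+\ell N+\alpha,\,m+\gamma)$, and subtracting the two values of $E$ gives

$$(\ell N+\alpha)(2n+\ell N+\alpha)-2N\gamma=O(1).$$

Apart from the triple $(0,0,0)$, there are two possibilities.

(a) If $\ell=0$, then $\alpha\neq0$ and $n=(\gamma/\alpha)N+O(1)$. This fixes $\gamma/\alpha$, and by Eq. (9) the ratio is not $\pm1$. All such triples lie on one line through the origin of the $(a,b)$ plane, and this line is not an axis.

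(b) If $\ell\ne0$, then $2n+\ell N+\alpha$ is bounded, and consequently $\ell(2n+\ell N+\alpha)=2\gamma$. Thus $n=-\ell N/2+O(1)$. This fixes $\ell$, and by Eq. (9) $|\ell|\ge4$. All such triples lie on one line, with at most one $b$ for each $a$.

In both cases Eq. (9) shows that $E\ge0$.

If the coupling is through $W_2$, then $(n',m')=(\ell N+\alpha-n,\,\gamma-m)$. Adding the two values of $E$ gives

$$n^2+n'^2-2N^2-2N\gamma=O(1).$$

This is impossible for $|\ell|\ge4$. For $\ell=0$ it gives $|n|=N+O(1)$, which is a soliton mode. Only one possibility remains.

(c) If $\ell=\pm2$, write $n=\pm(N+y)$. Then $y^2+(y\mp\alpha)^2=2N(\gamma\mp\alpha)+O(1)$, so $y=O(\sqrt N)$. The two bounded values of $E$ are congruent to $y^2$ and $(y\mp\alpha)^2$ modulo $2N$. Hence $\alpha y=O(1)$. Bounded $y$ would give a soliton mode, so $\alpha=0$. The triple is therefore $(r,-r,\pm2)$, where $r\ge1$ is fixed by $y^2=2Nr+O(1)$. The two partners have the same $E$, and their indices $m=r+y$ and $m'=r-y$ have weights within a factor of two.

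On the near modes, the truncated operator $1-D^{-1}\mathcal W$ thus splits into three blocks: soliton modes, radiation modes with $E<0$, and radiation modes with $E\ge0$.

The soliton block acts on fields $B(\xi)e^{i\theta}-B(-\eta)e^{-i\theta}$, where $B$ has an even real part and an odd imaginary part. Without cutoffs, it is the identity minus a compact operator that is independent of $N$. A zero mode must have vanishing real part, because the linearization of Eq. (3) is invertible. Its imaginary part must be annihilated by $-\partial^2+\mu-\langle g\rangle_\eta/A$. This operator has the positive zero mode $A$, which is its simple ground state, so it has no odd zero mode. The block is therefore invertible. The discarded rows have norm $O(1/\Lambda)$ and the discarded triples have small total weight, so its truncations have uniformly bounded inverses for large $\Lambda$ and $J$.

For radiation modes with $E<0$, only the diagonal term and case (c) occur. On them, $D-\mathcal W$ consists of scalars $D-w_0$ and $2\times2$ matrices with eigenvalues $D-w_0\pm w_r$. By Eq. (6), its inverse has norm at most $2/\delta$. The identity $(1-D^{-1}\mathcal W)^{-1}=1+(D-\mathcal W)^{-1}\mathcal W$ then bounds the inverse of this block.

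For radiation modes with $E\ge0$, we have $D\ge\mu$, and we show that the coupling is weak. Decompose

$$W_i=W_i|_{A(\eta)=0}+W_i|_{A(\xi)=0}+\widetilde W_i .$$

The first two terms have coefficients only on the axes $ab=0$, and for $W_1$ only at $\ell=0$. They do not contribute to cases (a)–(c). The last term is $A(\xi)A(\eta)$ times a smooth function of $A(\xi)$, $A(\eta)$ and $\theta$. Since $A$ is bounded in $H^2(-L,L)$ uniformly in $d$, Parseval's identity gives

$$\sum_{a,b}(1+q|a|)^4(1+q|b|)^2\,\big|\hat{\widetilde W}_i(a,b,\ell)\big|^2\le C/d^2 .$$

Each of the cases (a)–(c) involves one $\ell$ and at most one $b$ for each $a$. A coupling changes the weight $1+q|m|$ by a factor of at most $(1+q|a|)(1+q|b|)$. By the Cauchy-Schwarz inequality and $\sum_a(1+q|a|)^{-2}\le Cd$, each case contributes at most $Cd^{-1/2}$ to a weighted column sum. Together with $w_0=O(1/d)$, this gives $\|D^{-1}\mathcal W\|\le1/2$ on the block once $d>d_0$. The threshold $d_0$ does not depend on $\Lambda$ or $J$.

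Now let $K_0$ be $D^{-1}\mathcal W$ with the discarded triples and all rows that are not near removed. Then $1-K_0$ is block triangular, and its diagonal blocks are the identity and the three blocks above. Its inverse is bounded independently of $\Lambda$, $J$ and $N$, provided $N$ is large given the cutoffs. On the other hand, $\|D^{-1}\mathcal W-K_0\|$ tends to zero as $\Lambda,J\to\infty$, uniformly in $N$. Fixing large cutoffs, we conclude that $1-D^{-1}\mathcal W$ has an inverse bounded uniformly for all large $N$.

With Eq. (8), the contraction principle gives a solution of Eqs. (4) and (5) with $\|u-u_0\|=O(1/N)$. Since $u$ and $\partial_su$ are continuous, Eq. (1) makes $\psi_{xx}$ continuous as well. This proves Eq. (2) and statement (i).

We turn to the band structure. By Eq. (5), $V$ is even in both $x$ and $s$, and $V(L-x,L-s)=V(x,s)$. The reflection $x\to L-x$ exchanges the two boundary problems defining $\Delta$, so

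$$\Delta(-s)=\Delta(s),\qquad \Delta(L-s)=-\Delta(s). \tag{10}$$

The gap therefore closes exactly at $s=L/2$. For (ii), it remains to show that $\Delta>0$ on $[0,L/2)$ and $\partial_s\Delta<0$ at $L/2$.

Averaging over the interference fringes gives the potential

$$V_\infty=-F\big(A(x-s),A(x+s)\big),\qquad F(A_1,A_2)=\big\langle f(|A_1+A_2e^{i\theta}|^2)\big\rangle_\theta .$$

Up to uniform errors $O(1/N)$, both $V-V_\infty$ and its $s$ derivative consist of nonzero harmonics of $\kappa x$. Integration by parts shows that they are $O(1/N)$ as quadratic forms on $H^1(0,L)$. Since $\beta_e$ and $\beta_o$ are simple eigenvalues, $\Delta$ converges in $C^1$ to the value $\Delta_\infty$ computed from $V_\infty$. In view of Eq. (10), it suffices to prove the two inequalities for $\Delta_\infty$.

For $0\le x,s<L/2$, put $y=|x-s|$ and $y'=L-x-s$, so that $y<y'\le L-y$. We claim that

$$V_\infty(L-x,s)-V_\infty(x,s)=F\big(A(y),A(L-y')\big)-F\big(A(y'),A(L-y)\big)>0. \tag{11}$$

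Both arguments in the first term exceed those in the second, but under saturation $F$ need not increase in its smaller argument. We use three properties of $F$ and its partial derivatives $F_1,F_2$. First, differentiating under the average gives $F_1>0$ for $A_1\ge A_2\ge0$, $A_1>0$. Second, $F_2=O(A_2)$, since $F$ is even in $A_2$. Third, $F$ increases strictly in both arguments when both are small, because it is a circular mean of $f(|w|^2)$, whose Laplacian $4(f'+If'')$ is positive near $w=0$.

Choose $Y$, independent of $d$, such that the third property holds on $[0,2Q(Y)]^2$. It proves Eq. (11) for $y\ge Y$. For $y<Y$, the first term of Eq. (11) exceeds a positive constant, while the second is at most $f(4A(y')^2)$. This proves the claim when $y'\ge Y'$, for a sufficiently large fixed $Y'$.

Finally, let $y<Y$ and $y'<Y'$. Closeness to $Q$ in $C^2$ gives $-A'(t)\ge ct$ on $[0,Y']$. Changing the first argument of $F$ therefore contributes at least $c'(y'^2-y^2)$ to the difference. Changing the second contributes only $o(1)(y'^2-y^2)$ as $d\to\infty$, because $F_2=o(1)$ and $|A'(L-t)|\le Ct$. This completes the proof of Eq. (11).

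The same estimates, for $y\ge Y$ and $y<Y$ respectively, give at $s=L/2$

$$\partial_s\big[V_\infty(x,s)-V_\infty(L-x,s)\big]=-2\big[F_1A'(y)+F_2A'(L-y)\big]>0,\qquad 0<x<L/2. \tag{12}$$

We now apply a two-point rearrangement [15]. Let $\phi_o\ge0$ be the normalized ground state belonging to $\beta_o$. For each $x<L/2$, place the larger of the values $\phi_o(x)$ and $\phi_o(L-x)$ at $x$, and the smaller at $L-x$. The new function vanishes at $L$ and has the same norm and kinetic energy. By Eq. (11) its potential energy is no higher, and it is strictly lower because the values are exchanged near $x=0$. The variational principle gives $\beta_e<\beta_o$, that is, $\Delta_\infty>0$.

At $s=L/2$, the normalized ground states satisfy $\phi_e(x)=\phi_o(L-x)$ and solve the same differential equation. Their Wronskian is a nonzero constant, so $\phi_o/\phi_e$ increases strictly and equals one at $L/2$. First-order perturbation theory and Eq. (12) yield

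$$\partial_s\Delta_\infty=\int_0^{L/2}\partial_s\big[V_\infty(x,s)-V_\infty(L-x,s)\big]\,(\phi_o^2-\phi_e^2)\,dx<0 .$$

This proves statement (ii).

The edge states follow from the classical surface-impedance argument [16]. For $\beta$ in the first gap, let $\phi$ be the Floquet solution that decays as $x\to+\infty$, and put $M(\beta)=\phi'(0)/\phi(0)$. Neither $\phi(0)$ nor $\phi'(0)$ can vanish, since $\phi$ would then have definite parity and decay in both directions. Green's identity gives

$$M'(\beta)=\phi(0)^{-2}\int_0^\infty\phi^2\,dx>0.$$

Moreover, $M$ tends to zero at $\beta_e$ and diverges at $\beta_o$. Across the gap, $M$ therefore rises from $0$ to $+\infty$ if $\Delta>0$, and from $-\infty$ to $0$ if $\Delta<0$.

A bound state of the cut lattice requires $M=\sqrt{-\beta}$. There is none for $\Delta<0$, and exactly one for $\Delta>0$ provided $\beta_e<0$. To check the last condition, take $0\le s\le L/2$ and use a trial function equal to one up to $L/2+1$ and falling linearly to zero at $L$. Its kinetic energy is $O(1/d)$, while its potential energy in $V_\infty$ lies below a fixed negative constant. Hence $\beta_e<0$ for large $d$ and $N$.

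With the barrier, odd bound states would require $\phi(0)=0$ and do not exist. Even ones require $M=h$, which has one solution precisely when $\Delta>0$. Since $\psi(0,z)=0$ for all $z$, the barrier does not act on the beam that writes the lattice. This proves statement (iii). ∎

The theorem also clarifies the crossover of Ref. [4]. Whenever an outermost soliton leaves a freely expanding array, the edge moves by half a cell, which resets the invariant. For a fixed edge, successive gap closings instead run in opposite directions. Our solution vanishes at every multiple of $d/2$, so any number of its solitons confined between two mirrors forms an exact solution of finite power with the same period. By continuous dependence on the input, any prescribed finite number of transitions also survives sufficiently small odd, $d$-periodic perturbations.

In conclusion, colliding soliton lattices can sustain an infinite sequence of topological phase transitions in both directions, in Kerr media and at any saturation. The radiation generated by the collisions forms a weak background that recurs in every cycle, so the solitons never decay. The result is asymptotic in spacing and speed: we have not computed the thresholds for $d$ and $N$, and thus do not certify the particular parameters simulated in Ref. [4]. Whether these orbits are stable over arbitrarily long distances remains open.

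---

[1] T. Ozawa *et al.*, Rev. Mod. Phys. **91**, 015006 (2019); D. Smirnova, D. Leykam, Y. Chong, and Y. Kivshar, Appl. Phys. Rev. **7**, 021306 (2020).

[2] Y. Hadad, A. B. Khanikaev, and A. Alù, Phys. Rev. B **93**, 155112 (2016); L. J. Maczewsky *et al.*, Science **370**, 701 (2020); K. Sone *et al.*, Nat. Phys. **20**, 1164 (2024); L. B. Tao, S. Roy, and J. Gong, arXiv:2610.04984.

[3] S. Xia *et al.*, Light Sci. Appl. **9**, 147 (2020).

[4] D. Bongiovanni *et al.*, Phys. Rev. Lett. **127**, 184101 (2021); arXiv:2103.08378.

[5] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[6] S. Xia *et al.*, arXiv:2602.08011.

[7] E. D. Belokolos *et al.*, *Algebro-Geometric Approach to Nonlinear Integrable Equations* (Springer, 1994).

[8] K. Sato and T. Fukui, arXiv:2304.10112.

[9] W. K. Abou Salem, J. Fröhlich, and I. M. Sigal, arXiv:0804.1608.

[10] G. Gentile and M. Procesi, arXiv:math/0408017.

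[11] J. Wilkening, arXiv:1405.2139.

[12] R. D. Pierce and C. E. Wayne, Nonlinearity **8**, 769 (1995).

[13] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[14] J. Zak, Phys. Rev. Lett. **62**, 2747 (1989).

[15] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000).

[16] W. Shockley, Phys. Rev. **56**, 317 (1939); M. Xiao, Z. Q. Zhang, and C. T. Chan, Phys. Rev. X **4**, 021017 (2014); G. C. Thiang and H. Zhang, arXiv:2209.03111.
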